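\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}[2]{\par\vskip 4mm\noindent #1 {\it #2.}}
\newcommand{\stat}[2]{\par\vskip 2mm{\bf #1.} {\it #2}\par\vskip 2mm}

\begin{document}

\noindent{\bf\Large A short proof of uniqueness at fixed energy}

\noindent{\bf\Large for the Newton equation in electromagnetic field}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Jollivet proved that a static electromagnetic field
$(V,B)$, $V\in C^2$, $B\in C^1$, in a strongly convex domain is determined by the
exit velocities of classical particles of one sufficiently large energy. We give
a short self-contained proof of this theorem under the same hypotheses, together
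with its scattering and nonrelativistic versions. Given two fields with the same
data, we integrate the differential of the action of one field along the
trajectories of both, and we average by Santal\'o's formula. The resulting
identity determines $V$ and $B$ simultaneously.
\vskip 1cm

\section{Introduction}

\noindent 1.1 {\it Relativistic Newton equation.}
Throughout, $n\ge2$ and $D\subset\R^n$ is a bounded, strongly convex open set with
$C^2$ boundary. Thus $D$ is convex and $D=\{\chi<0\}$, where $\chi\in C^2(\R^n)$ has
nonzero gradient and positive definite Hessian on $\pa D$. We write $N$ for the
outward unit normal. A function on $\bar D$ is of class $C^m$ if it has a $C^m$
extension to $\R^n$.

A {\it field} is a pair $(V,B)$, where $V\in C^2(\bar D,\R)$ and $B=(B_{ik})$ is a real
antisymmetric matrix of class $C^1$ on $\bar D$ which is closed:
$\pa_iB_{kl}+\pa_kB_{li}+\pa_lB_{ik}=0$. Its norm is
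$\|(V,B)\|=\max(\|V\|_{C^2(\bar D)},\|B\|_{C^1(\bar D)})$. With $c$ the speed of light,
a particle of unit mass and charge moves according to
\begin{equation}\label{newton}
\dot p=-\nabla V(x)+\frac1c B(x)\dot x,\qquad p=\frac{\dot x}{\sqrt{1-|\dot x|^2/c^2}},
\end{equation}
and its energy $E=c\sqrt{c^2+|p|^2}+V(x)$ is constant.

\sub{1.2}{Boundary data}
A {\it trajectory from $q_0$ to $q$} is a solution $x:[0,T]\to\bar D$ of
\eqref{newton}, $T>0$, with $x(0)=q_0$, $x(T)=q$ and $x(t)\in D$ for $0<t<T$. When
there is exactly one such trajectory of energy $E$, we put
$$
k_{0,V,B}(E,q_0,q)=\dot x(0),\qquad k_{V,B}(E,q_0,q)=\dot x(T).
$$
The boundary data are these velocities for distinct points $q_0,q\in\pa D$.

\sub{1.3}{Scattering data}
Suppose that $(V,B)$ has compact support in $D$, extend it by zero to $\R^n$, and
let $E>c^2$. If a solution of \eqref{newton} of energy $E$ equals $x_-+tv_-$ for
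large negative $t$ and $x_++tv_+$ for large positive $t$, we set
$S_E(v_-,x_-)=(v_+,x_+)$. This defines the scattering map at energy $E$.

\sub{1.4}{Inverse boundary value and scattering problems}
The problems are to recover $(V,B)$ from the boundary data, or from $S_E$, for a
single $E$. We prove the following two theorems of Jollivet
[J, Theorems 1.1 and 1.2].

\stat{Theorem 1.1}{For every $\lambda\ge0$ there is a number $E(\lambda,D)$,
nondecreasing in $\lambda$, such that the following holds for each $E>E(\lambda,D)$.

{\rm(a)} For a field of norm at most $\lambda$ and distinct $q_0,q\in\bar D$, there is
exactly one trajectory of energy $E$ from $q_0$ to $q$.

{\rm(b)} Let $(V_1,B_1)$ and $(V_2,B_2)$ be fields of norm at most $\lambda$. If
$$
k_{V_1,B_1}(E,q_0,q)=k_{V_2,B_2}(E,q_0,q)\quad\text{for all distinct }q_0,q\in\pa D,
$$
then $V_1=V_2$ and $B_1=B_2$. The same is true with $k_0$ in place of $k$.}

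\stat{Theorem 1.2}{Let $E>E(\lambda,D)$. Two fields of norm at most $\lambda$ with
compact support in $D$ are equal if and only if they have the same scattering map
$S_E$.}

Theorem 1.1 is deduced from Proposition 2.1 and Theorem 3.1. Theorem 1.2 is then a
consequence of Proposition 2.2.

\vskip 2mm
{\bf Remark 1.1.} The size of $E$ serves only to ensure the geometric properties
(S1), (S2) of Subsection 2.2. Theorem 3.1 gives uniqueness whenever these hold, so
no energy allowed in [J] is lost (see Remark 2.1).

\sub{1.5}{Historical remarks}
For $B=0$, the nonrelativistic boundary problem was solved by Gerver and
Nadirashvili [GN], who reduced it to the recovery of an isotropic metric from
travel times [MR], [B]. Novikov [N] related it to scattering at fixed energy.

The proof in [J] develops this approach. It applies Stokes' formula to a
$(2n-2)$-form built from the mixed second derivatives of the actions of both
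fields. This requires a bound for these derivatives near the diagonal and two
approximation arguments. The properties of trajectories at large energy are
obtained there from a long series of explicit estimates [J, Section 6]. For a
recent use of identities of the same type, see [LZ].

A second approach is due to Croke [C], who proved boundary rigidity in a conformal
class with Santal\'o's formula and H\"older's inequality. Dairbekov, Paternain,
Stefanov and Uhlmann extended it to smooth simple magnetic systems
[DPSU, Theorem 6.1], and potentials were added by Maupertuis' principle in [AZ]
and [M]. This is the work closest to ours. In [DPSU] the scattering relation first
gives the boundary action, provided the magnetic potentials agree tangentially on
the boundary (Lemma 2.6 there). The action gives the volume (Theorem 2.8). The
minimizing property of trajectories and Croke's argument give the conformal
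factor. Finally, the magnetic field is obtained from the injectivity of the
magnetic ray transform (Theorem 5.3), which rests on a Pestov identity.

We take the averaging over trajectories from [C], and the cancellation of the
magnetic potential in the average from [DPSU]. Numbering two metrics according to
their volumes is a familiar device in conformal rigidity (cf.\ [K], [BMR]).
Lemmas 3.1 and 3.2 below are classical, and we prove them in the regularity needed.
The double integral in \eqref{key} occurs in [J, Section 4], and so does the
recovery of $B$ from the momenta at interior points.

The simplification lies in the derivation of \eqref{key}, which uses the action of
only one of the two fields. We therefore never compare two boundary actions, match
gauges on $\pa D$, or establish equality of volumes beforehand. We use no ray
transform and no estimate near the diagonal, and we bypass the integral inequality
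of [J, Theorem 3.1]. In addition, we write the equation of motion in a form that is
homogeneous in the velocity. The estimates of [J, Section 6] are then replaced by
one application of the contraction principle.

\sub{1.6}{Structure of the paper}
Section 2 reduces \eqref{newton} to an equation for rays. Section 3 states the
uniqueness theorem for rays and deduces Theorem 1.1. Section 4 contains the main
argument, and Section 5 proves the properties of rays at large energy. Section 6
treats the nonrelativistic equation.

\section{Rays, boundary data and scattering data}

\noindent 2.1 {\it The ray equation.}
Let $E>c^2+\max V$, and put
\begin{equation}\label{rM}
r=c^{-1}\sqrt{(E-V)^2-c^4},\qquad M=c^{-1}B .
\end{equation}
At energy $E$ we have $|p|=r$ and $|\dot x|=c^2r/(E-V)$, so that
$-\nabla V=|\dot x|\nabla r$. Dividing \eqref{newton} by $|\dot x|$, we find that the
path $\gamma$ of the particle, parametrized by arc length, satisfies
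\begin{equation}\label{ray}
\bigl(r(\gamma)\gamma'\bigr)'=\nabla r(\gamma)+M(\gamma)\gamma',\qquad|\gamma'|=1 .
\end{equation}
Conversely, a solution of \eqref{ray} traversed with speed $c^2r/(E-V)$ solves
\eqref{newton} and has energy $E$.

We study \eqref{ray} for any {\it system} $(r,M)$, by which we mean a positive
$r\in C^2(\bar D)$ and a closed antisymmetric matrix $M$ of class $C^1$ on $\bar D$.
A {\it ray} is a solution $\gamma:[0,\ell]\to\bar D$ of \eqref{ray}, $\ell>0$, with
$\gamma(s)\in D$ for $0<s<\ell$. A {\it chord} is a ray with both ends on $\pa D$.

Set
$$
a=\nabla r/r,\qquad b=M/r,\qquad \ep=\|a\|_{C^1(\bar D)}+\|b\|_{C^1(\bar D)} .
$$
Extend $a$ and $b$ entrywise to $\R^n$ by the usual linear extension operator
(reflection in boundary charts and a partition of unity). The extensions have
$C^1$ norms at most $C(D)\ep$, and $b$ remains antisymmetric. The solutions of
\eqref{ray} are the unit speed solutions in $\bar D$ of
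\begin{equation}\label{G}
\gamma''=G(\gamma,\gamma'),\qquad G(x,v)=|v|^2a(x)-(a(x)\cdot v)\,v+|v|\,b(x)v .
\end{equation}
The map $G$ is $C^1$ on all of $\R^n\times\R^n$, and $G(x,v)\cdot v=0$. Hence solutions
of \eqref{G} have constant speed and exist for all times. Let $\gamma(t,y,v)$ be the
solution with initial position $y$ and initial velocity $v$. The flow
$\phi_t(y,v)=(\gamma,\pa_t\gamma)(t,y,v)$ is $C^1$ in $(t,y,v)$. Since
$G(x,sv)=s^2G(x,v)$ for $s\ge0$, we have
\begin{equation}\label{hom}
\gamma(t,y,sv)=\gamma(st,y,v),\qquad s\ge0 .
\end{equation}

\sub{2.2}{Properties of rays at large energy}
We call a system {\it simple} if it has the following properties.
\begin{itemize}
\item[(S1)] Through every point of $D$, in every direction, there passes a chord.
Every chord has distinct ends and is transversal to $\pa D$ at both of them.
\item[(S2)] For distinct $y,x\in\bar D$ there is exactly one ray
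$\gamma:[0,\ell]\to\bar D$ from $y$ to $x$. The vector $v(y,x)=\ell\gamma'(0)$ is a $C^1$
function of $(y,x)\in\pa D\times D$.
\end{itemize}

\stat{Proposition 2.1}{There is $\ep_0>0$, depending only on $D$, such that every
system with $\ep\le\ep_0$ is simple.}

The proof is in Section 5. For the system \eqref{rM},
$$
a=-\frac{(E-V)\nabla V}{(E-V)^2-c^4},\qquad b=\frac{B}{\sqrt{(E-V)^2-c^4}},
$$
so $\ep=O(1/E)$ as $E\to\infty$, uniformly for $\|(V,B)\|\le\lambda$. We define
$E(\lambda,D)$ as the least number $\ge c^2+\lambda$ above which $\ep\le\ep_0$ for all
these fields. It is nondecreasing in $\lambda$.

\vskip 2mm
{\bf Remark 2.1.} In (S2) it suffices to require that the initial direction
$\omega(y,x)=\gamma'(0)$ be $C^1$. Indeed, let $(y_m,x_m)\to(y,x)$ in $\pa D\times D$. By
(S1), the curve $\gamma(\cdot,y,\omega(y,x))$ leaves $\bar D$ immediately after its first
return to $\pa D$. So the lengths $\ell(y_m,x_m)$ are bounded, and each of their limit
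points is the length of a ray from $y$ to $x$. Thus $\ell$ is continuous. It is then
$C^1$, by the implicit function theorem applied to a component of
$\gamma(\ell,y,\omega(y,x))-x$ whose derivative in $\ell$ is nonzero. Consequently,
simplicity follows from properties (2.1), (2.2) of [J], under which the uniqueness
proof of that paper is carried out.

\sub{2.3}{From scattering data to boundary data}

\stat{Proposition 2.2}{Suppose that two fields have compact support in $D$, and that
their systems \eqref{rM} at energy $E$ are simple. If they have the same map $S_E$,
then they have the same boundary data $k$.}

\begin{proof}
Let $q_0\neq q$ be points of $\pa D$. By transversality and convexity, the trajectory
of the first field from $q_0$ to $q$ continues in both directions along half-lines
that do not meet $\bar D$ again. The solution for the second field with the same
incoming motion enters $D$ at $q_0$. By (S1) it follows a chord and then leaves along
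a half-line. Since the scattering maps agree, the two outgoing motions have the same
velocity and lie on the same line. Both begin at the last point of this line in
$\bar D$, which is $q$.
\end{proof}

\section{Inverse boundary value problem}

\noindent 3.1 {\it Notations.}
Let $(r,M)$ be simple. If $\gamma:[0,\ell]\to\bar D$ is the ray from $y$ to $x$, its
momentum on arrival is
$$
P(y,x)=r(x)\gamma'(\ell).
$$
By (S2), $P$ is $C^1$ on $\pa D\times D$. For $(x,\theta)\in D\times\Sp$, let
$\zeta(x,\theta)\in\pa D$ be the initial point of the chord that passes through $x$ in
the direction $\theta$. The map $\zeta$ is continuous by transversality, and by
definition
\begin{equation}\label{taut}
P(\zeta(x,\theta),x)=r(x)\theta .
\end{equation}

Let $d\theta$ be the rotation invariant probability measure on $\Sp$, and let $dq$ be
the surface measure on $\pa D$. Put
$$
\Gamma=\{(q,\theta)\in\pa D\times\Sp:\ \theta\cdot N(q)>0\},\qquad
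d\mu=r(q)^{n-1}\,\theta\cdot N(q)\,dq\,d\theta .
$$
The solution of \eqref{G} through $\xi=(q,\theta)\in\Gamma$ lies in $D$ for small negative
times. So by (S1) there is a unique chord $\gamma_\xi:[0,\ell(\xi)]\to\bar D$ that ends at
$q$ with direction $\theta$. Its length $\ell(\xi)$ is continuous, again by
transversality.

Since $M$ is closed and $D$ is convex, there is $A\in C^1(\bar D,\R^n)$ with
$M_{ik}=\pa_iA_k-\pa_kA_i$. If the origin is placed in $D$, Poincar\'e's formula gives
$A(x)=-\int_0^1tM(tx)x\,dt$.

\sub{3.2}{Two classical formulas}
The first expresses the gradient of the action by the momentum (see [A, Chapter 9]).
The second is Santal\'o's formula (see [S] and [DPSU, Appendix A]). In both, $(r,M)$
is simple.

\stat{Lemma 3.1}{For every $y\in\pa D$ there is $W_y\in C^2(D)\cap C(\bar D)$ such that
$\nabla W_y(x)=P(y,x)+A(x)$ for $x\in D$.}

\stat{Lemma 3.2}{For every bounded continuous function $f$ on $D\times\Sp$,
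$$
\int_D\int_{\Sp}f(x,\theta)\,r(x)^{n-1}\,d\theta\,dx
=\int_\Gamma\int_0^{\ell(\xi)}f(\gamma_\xi(s),\gamma_\xi'(s))\,ds\,d\mu(\xi).
$$}

\sub{3.3}{Uniqueness}
From now on an index $j=1,2$ refers to the system $(r_j,M_j)$.

\stat{Theorem 3.1}{Let $(r_1,M_1)$ and $(r_2,M_2)$ be simple. If $P_1(y,q)=P_2(y,q)$
for all distinct $y,q\in\pa D$, then $r_1=r_2$ and $M_1=M_2$.}

The theorem and the two lemmas are proved in Section 4.

\begin{proof}[Proof of Theorem 1.1]
For $E>E(\lambda,D)$ the systems \eqref{rM} are simple by Proposition 2.1. This gives
(a). Since $P=k/\sqrt{1-|k|^2/c^2}$, Theorem 3.1 shows that the data $k$ determine $r$
and $M$, hence $V=E-c\sqrt{c^2+r^2}$ and $B=cM$. Reversal of time gives
$k_{0,V,B}(E,q_0,q)=-k_{V,-B}(E,q,q_0)$. The assertion about $k_0$ is therefore the
assertion about $k$ for the fields $(V_j,-B_j)$.
\end{proof}

\section{Proof of Theorem 3.1 and Lemmas 3.1, 3.2}

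\begin{proof}[Proof of Theorem 3.1]
Number the systems so that $\int_Dr_1^n\le\int_Dr_2^n$. Since $|P_j(y,q)|=r_j(q)$, we
have $r_1=r_2$ on $\pa D$, and so $\mu_1=\mu_2$.

Let $\xi=(q,\theta)\in\Gamma$, and let $y$ be the initial point of the chord
$\gamma_{1,\xi}$. Then $P_2(y,q)=P_1(y,q)$ has direction $\theta$, so the ray of the second
system from $y$ to $q$ is $\gamma_{2,\xi}$. Thus {\it the chords $\gamma_{1,\xi}$ and
$\gamma_{2,\xi}$ have the same ends}.

On $D\times\Sp$ define the bounded continuous functions
$$
f_j(x,\theta)=\theta\cdot\bigl(P_2(\zeta_j(x,\theta),x)+A_2(x)\bigr),\qquad j=1,2 .
$$
Along $\gamma_{j,\xi}$ we have $\zeta_j=y$. By Lemma 3.1 for the second system, $f_j$ is
there the derivative of $W_{2,y}(\gamma_{j,\xi}(s))$. The integral of $f_j$ along
$\gamma_{j,\xi}$ is therefore $W_{2,y}(q)-W_{2,y}(y)$, which does not depend on $j$.
Lemma 3.2 now gives
$$
\int_D\int_{\Sp}f_1\,r_1^{n-1}\,d\theta\,dx=\int_D\int_{\Sp}f_2\,r_2^{n-1}\,d\theta\,dx .
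$$
The term $\theta\cdot A_2(x)$ is odd in $\theta$ and contributes to neither side. Using
\eqref{taut} on the right, we obtain
\begin{equation}\label{key}
\int_D\int_{\Sp}r_1(x)^{n-1}\,\theta\cdot P_2(\zeta_1(x,\theta),x)\,d\theta\,dx
=\int_Dr_2(x)^n\,dx .
\end{equation}
Since $\theta\cdot P_2\le|P_2|=r_2$, this identity and the inequality between the
geometric and arithmetic means yield
$$
\int_Dr_2^n\ \le\ \int_Dr_1^{n-1}r_2\ \le\
\int_D\Bigl(\frac{n-1}n\,r_1^n+\frac1n\,r_2^n\Bigr)\ \le\ \int_Dr_2^n .
$$
So equality holds throughout. The integrands are continuous, hence the second
equality gives $r_1=r_2$, and the first gives
$P_2(\zeta_1(x,\theta),x)=r_2(x)\theta$ on $D\times\Sp$.

Fix $y\in\pa D$. For $x\in D$ take $\theta=P_1(y,x)/r_1(x)$. Then $\zeta_1(x,\theta)=y$, and
we get $P_2(y,x)=P_1(y,x)$. By Lemma 3.1, $A_1-A_2$ is the gradient of a $C^2$ function
on $D$. Hence $M_1=M_2$.
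\end{proof}

\begin{proof}[Proof of Lemma 3.1]
For $x\in D$ and $0\le t\le1$, put $\sigma(t,x)=\gamma(t,y,v(y,x))$. By \eqref{hom}, this
is the ray from $y$ to $x$ traversed with constant speed. By (S2), $\sigma$ and
$\pa_t\sigma$ are $C^1$ in $(t,x)$. Let $L(x,v)=r(x)|v|+A(x)\cdot v$. Equation
\eqref{ray} says that $\pa_tL_v=L_x$ along $(\sigma,\pa_t\sigma)$. Hence
$W_y(x)=\int_0^1L(\sigma,\pa_t\sigma)\,dt$ satisfies
$$
\pa_{x_i}W_y=\int_0^1\bigl(L_x\cdot\pa_{x_i}\sigma+L_v\cdot\pa_t\pa_{x_i}\sigma\bigr)\,dt
=\bigl[L_v\cdot\pa_{x_i}\sigma\bigr]_{t=0}^{t=1}.
$$
As $\sigma(0,x)=y$ and $\sigma(1,x)=x$, this means that $\nabla W_y=P(y,\cdot)+A$. This
gradient is $C^1$ and bounded on the convex set $D$. So $W_y$ is $C^2$ and Lipschitz
on $D$, and it extends continuously to $\bar D$.
\end{proof}

\begin{proof}[Proof of Lemma 3.2]
Since $b$ is antisymmetric, the divergence of the vector field $(v,G(x,v))$ on
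$\R^{2n}$ is
$$
2\,a\cdot v-(n+1)\,a\cdot v=-(n-1)\,a\cdot v .
$$
Along an orbit over $\bar D$ this equals $-\frac d{dt}\log r^{n-1}$. By Liouville's
formula, $\phi_t$ preserves the density $r^{n-1}dx\,dv$ along such an orbit. It also
preserves $|v|$, and therefore the density $r^{n-1}dx\,d\theta$ on $\{|v|=1\}$.

By (S1), $\Psi(\xi,s)=\phi_{-s}(\xi)$ is a $C^1$ bijection from the open set
$\{(\xi,s):\xi\in\Gamma,\ 0<s<\ell(\xi)\}$ onto $D\times\Sp$. By the invariance just
proved, the pull-back of $r^{n-1}dx\,d\theta$ under $\Psi$ does not depend on
$s\in[0,\ell(\xi)]$. At $s=0$ the map $\Psi$ is the identity on $\Gamma$, and the
component of $\pa_s\Psi$ normal to $\pa D\times\Sp$ is $-\theta\cdot N(q)$. So the
pull-back is $d\mu\,ds$, and the lemma is the change of variables formula.
\end{proof}

\section{Proof of Proposition 2.1}

Let $d$ be the diameter of $D$, and let $\ep\le1$. The constants in $O(\ep)$, and the
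smallness required of $\ep$, depend only on $D$.

\sub{5.1}{The two-point problem}
Put $h(y,v)=\gamma(1,y,v)-y-v$, so that $h(y,0)=0$. The matrix
$J(t)=\pa_v\gamma(t,y,v)$ satisfies
$$
J''=G_xJ+G_vJ',\qquad J(0)=0,\quad J'(0)=I .
$$
For $|v|\le3d$ the coefficients are $O(\ep)$, because the speed is constant.
Gronwall's inequality bounds $J$ and $J'$ on $[0,1]$. Thus $J''=O(\ep)$ and
$\pa_vh=J(1)-I=O(\ep)$. We take $\ep$ so small that $\|\pa_vh\|\le1/2$ for $|v|\le3d$.

For $y,x\in\bar D$, the map $v\mapsto x-y-h(y,v)$ is then a contraction of the ball
$|v|\le3d$ into itself. Hence the equation $\gamma(1,y,v)=x$ has exactly one solution
$v=v(y,x)$ in this ball, and
\begin{equation}\label{bound}
|v(y,x)|\le2|x-y|\le2d .
\end{equation}
This solution is $C^1$ in $(y,x)$ by the implicit function theorem. It vanishes if
and only if $x=y$.

By \eqref{hom} and \eqref{bound}, a unit speed solution of \eqref{G} that starts in
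$\bar D$ is outside $\bar D$ at time $3d$. So every ray has length less than $3d$, and a
chord passes through every point of $D$ in every direction. It also follows that a
ray from $y$ to $x$ can exist only if $y\ne x$, and that it must be the curve
\begin{equation}\label{cand}
\gamma(s)=\gamma(s,y,v/|v|),\qquad 0\le s\le|v|,\qquad v=v(y,x).
\end{equation}
It remains to show that this curve lies in $D$ for $0<s<|v|$, and that it is
transversal to $\pa D$ at any end which lies on $\pa D$.

\sub{5.2}{Convexity}
There is $\kappa>0$, depending only on $D$, such that
\begin{equation}\label{ball}
g_q(x):=N(q)\cdot(x-q)+\kappa|x-q|^2\le0\qquad\text{for }q\in\pa D,\ x\in\bar D .
\end{equation}
Indeed, Taylor's formula provides $\kappa_0>0$ and $0<\delta\le d$ such that
$\chi(z)\ge\nabla\chi(q)\cdot(z-q)+\kappa_0|z-q|^2$ for $q\in\pa D$ and $|z-q|\le\delta$.
The point $z=q+(\delta/d)(x-q)$ lies in $\bar D$, so $\chi(z)\le0$. This gives
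\eqref{ball} with $\kappa=\kappa_0\delta/(d\max_{\pa D}|\nabla\chi|)$.

Along the curve \eqref{cand} we have $|\gamma-q|\le3d$ and $\gamma''=O(\ep)$. Hence, for
small $\ep$ and all $q\in\pa D$,
$$
(g_q\circ\gamma)''=2\kappa+\nabla g_q(\gamma)\cdot\gamma''=2\kappa+O(\ep)>0 .
$$
The strictly convex function $g_q\circ\gamma$ is nonpositive at both ends, so it is
negative in between. Thus for $0<s<|v|$ we have $N(q)\cdot(\gamma(s)-q)<0$ for every
$q\in\pa D$. This forces $\gamma(s)\in D$, since otherwise the inequality would fail at
the point $q$ of $\bar D$ nearest to $\gamma(s)$.

Finally, suppose that an end $q$ of $\gamma$ lies on $\pa D$. The strictly convex
function $g_q\circ\gamma$ attains its maximum $0$ at that end, so its derivative there
is nonzero. This derivative is $N(q)\cdot\gamma'$. Properties (S1) and (S2) follow.
\hfill$\Box$

\section{The nonrelativistic case}

For the equation
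\begin{equation}\label{nr}
\ddot x=-\nabla V(x)+B(x)\dot x,\qquad E=\tfrac12|\dot x|^2+V(x),
\end{equation}
define the boundary data and, for $E>0$, the scattering map as in Section 1. The
following statement is [J, Theorems 7.1 and 7.2].

\stat{Theorem 6.1}{Theorems {\rm1.1} and {\rm1.2} hold for equation \eqref{nr}, with
a threshold $E^{nr}(\lambda,D)$ in place of $E(\lambda,D)$.}

\begin{proof}
For $E>\max V$ put $r=\sqrt{2(E-V)}$ and $M=B$. Then $|\dot x|=r$ and
$-\nabla V=|\dot x|\nabla r$, so \eqref{nr} again reduces to \eqref{ray}, now with $P=k$.
Here
$$
a=-\frac{\nabla V}{2(E-V)},\qquad b=\frac B{\sqrt{2(E-V)}},
$$
and so $\ep=O(E^{-1/2})$ uniformly for $\|(V,B)\|\le\lambda$. By Proposition 2.1 the
system is simple for large $E$. By Theorem 3.1 the data $k$ determine $V=E-r^2/2$
and $B=M$. The reversal of time and the proof of Proposition 2.2 apply without
change.
\end{proof}

\end{document}
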